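# A Complete Axiomatization of Weak Bisimilarity for the Finite Asynchronous π-Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper axiomatizes weak asynchronous bisimilarity for the finite terms of the asynchronous π-calculus. The problem has been open since Amadio, Castellani and Sangiorgi treated the strong case in 1996. For their calculus, which has guarded choice, three laws on top of the strong theory suffice. With match and mismatch, a fourth law gives completeness. Without choice, no finite set of axiom schemata is complete, even if all strong equations are granted. The proofs rest on concrete processes, which make no inert moves. In the asynchronous setting an input can be inert too.

## 1 Introduction

In [3], Amadio, Castellani and Sangiorgi define asynchronous bisimilarity for the asynchronous π-calculus of Honda and Tokoro [12] and Boudol [6]. In this calculus an output has no continuation and cannot be an alternative in a choice. They axiomatize the strong equivalence on finite terms and leave the weak one open. Complete theories are known for testing preorders on asynchronous calculi [4, 7] and for bisimilarities that abstract from silent steps in the synchronous π-calculus [9, 13]. The latter characterize finer relations, and use sums of outputs. To our knowledge, weak asynchronous bisimilarity has not been axiomatized.

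The following three processes, where $y$ is fresh, show what has to be identified:

$$a(x).P \qquad\quad a(y).(\bar ay \mid a(x).P) \qquad\quad \tau.a(x).P + b(y).(\bar by\mid a(x).P).$$

The second and third may take a message and put it back, which an asynchronous observer cannot notice. So visible actions can be inert, as well as silent ones. If names can be compared, an input can even be inert for some received names and not for others.

We prove three results.

1. For the finite calculus of [3], with input- and $\tau$-guarded choice, four strong laws and three weak laws form a sound and complete equational theory (Theorem 4.5).
2. With match and mismatch, one more weak law gives completeness over the known theory of strong early congruence (Theorem 5.4).
3. For the choice-free calculus, no sound set of schemata with a bounded number of input prefixes is complete, even together with all strong equations (Theorem 6.7).

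Our starting point is the method of Van Glabbeek, Groote and De Vink [10] for branching probabilistic bisimilarity. They equate each process with a *concrete* one, which has no inert or partially inert transitions and therefore answers challenges directly. They also obtain stable representatives by minimizing a weight. We carry these ideas over to messages. A concrete process must already contain every message that an equivalent process contains. Messages can therefore be stripped from both sides of an equation, and they never have to become summands. What remains is handled by saturation in the style of Milner [14]; see also [8]. Concrete representatives serve in the negative result too, where they remove inputs that return their message.

Non-finite axiomatizability results for parallel composition go back to Moller [15]. Aceto et al. treat weak and branching congruence [1, 2], and Hirschkoff and Pous treat strong bisimilarity without choice [11]. These results concern fragments of CCS without restriction. Ours allows restriction and name passing in derivations, and holds relative to the entire strong theory.

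Sections 2 and 3 fix the calculus and its basic properties. Section 4 proves completeness, and Section 5 extends the proof to name tests. Section 6 deals with the choice-free calculus, and Section 7 concludes.

## 2 Preliminaries

Lower-case letters range over an infinite set of names.

**Definition 2.1 (Syntax).** Processes $P$, guards $G$ and prefixes $\alpha$ are given by

$$P ::= \bar ab \;\big|\; (P\mid P) \;\big|\; \nu a\,P \;\big|\; G \qquad\quad G ::= \mathbf 0 \;\big|\; \alpha.P \;\big|\; G+G \qquad\quad \alpha ::= \tau \;\big|\; a(x).$$

We use $G,H,K$ for guards, and $M$ for a possibly empty parallel composition of *messages* $\bar ab$. The set of free names of $P$ is $\mathrm{fn}(P)$. A *context* has its hole in the position of a process, so the hole is never a summand.

Processes are taken modulo structural congruence $\equiv$. It is generated by α-conversion, the commutative monoid laws for $(\mid,\mathbf 0)$ and $(+,\mathbf 0)$, and

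$$\nu a\,\mathbf 0\equiv\mathbf 0,\qquad \nu a\,\nu b\,P\equiv\nu b\,\nu a\,P,\qquad \nu a(P\mid Q)\equiv P\mid\nu a\,Q\quad\text{if } a\notin\mathrm{fn}(P).$$

Every process has a *standard form* $\nu\tilde c\,(M\mid G_1\mid\dots\mid G_m)$.

An output label $\omega$ is either $\bar ab$, or $\bar a(b)$ with $a\ne b$. We write $\omega\cdot P$ for $\bar ab\mid P$ in the first case and for $\nu b(\bar ab\mid P)$ in the second. Modulo $\equiv$, the usual early semantics reads as follows.

**Definition 2.2 (Operational semantics).** The transitions are

$$\begin{aligned}
\omega\cdot P&\xrightarrow{\omega}P,\\
\nu\tilde c\,(R\mid(H+a(x).P))&\xrightarrow{ab}\nu\tilde c\,(R\mid P\{b/x\})\qquad\text{if }a,b\notin\tilde c,\\
\nu\tilde c\,(R\mid(H+\tau.P))&\to\nu\tilde c\,(R\mid P),\\
\nu\tilde c\,(R\mid\bar ab\mid(H+a(x).P))&\to\nu\tilde c\,(R\mid P\{b/x\}).
\end{aligned}$$

A *run* is a sequence of silent steps $\to$. If a run leads from $P$ to $P'$, we write $P\Rightarrow P'$ and call $P'$ a *reduct* of $P$. For a non-empty run we write $P\to^+P'$.

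**Definition 2.3 (Asynchronous bisimilarity [3]).** A symmetric relation $\mathcal R$ is a *weak asynchronous bisimulation* if $P\mathrel{\mathcal R}Q$ implies the following.

- (i) If $P\to P'$, then $Q\Rightarrow Q'$ with $P'\mathrel{\mathcal R}Q'$.
- (ii) If $P\equiv\omega\cdot P'$ and no bound name of $\omega$ is free in $Q$, then $Q\Rightarrow\omega\cdot Q'$ with $P'\mathrel{\mathcal R}Q'$.
- (iii) If $P\xrightarrow{ab}P'$, then $Q\mid\bar ab\Rightarrow Q'$ with $P'\mathrel{\mathcal R}Q'$.

The largest such relation is $\approx$. Strong asynchronous bisimilarity $\sim$ is obtained by replacing $\Rightarrow$ with $\to$ in (i) and (iii), and with $\equiv$ in (ii).

Clause (iii) combines the two alternatives of [3]: either $Q$ performs the input, or it moves silently and the message is left beside it.

The *weight* of a process is defined by

$$\begin{gathered}
w(\mathbf 0)=0,\qquad w(\bar ab)=1,\qquad w(\alpha.P)=w(P)+2,\qquad w(\nu a\,P)=w(P),\\
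w(P\mid Q)=w(P)+w(Q),\qquad w(G+H)=\max\{w(G),w(H)\}.
\end{gathered}$$

It is invariant under $\equiv$ and substitution. An output lowers it by 1, and any other transition by at least 2.

## 3 Some basic properties of asynchronous bisimilarity

The first lemma and the ideas in its proof go back to [3, 12]. We include the proof because we need the weak case in the presence of choice.

**Lemma 3.1 (Congruence).** The relations $\approx$ and $\sim$ are equivalences, and are preserved by substitutions and contexts.

**Proof.** We treat $\approx$; the argument for $\sim$ is the same. Clearly $\approx$ is reflexive and invariant under permutations of names. Consider the condition

- (iii′) $P\mathrel{\mathcal R}Q$ implies $(P\mid\bar ab)\mathrel{\mathcal R}(Q\mid\bar ab)$.

Conditions (i) and (iii′) imply (iii), since $P\xrightarrow{ab}P'$ gives $P\mid\bar ab\to P'$.

First take all pairs $(\nu\tilde c(P\mid T),\nu\tilde c(Q\mid T))$ with $P\approx Q$. Conditions (ii) and (iii′) are immediate. So is (i), except for a communication between $P$ and $T$. If $P$ sends, use clause (ii) for $P\approx Q$. If $T$ sends $\bar ab$, use clause (iii), adding $b$ to $\tilde c$ when the output is bound. Thus $\approx$ is preserved by parallel composition and restriction. Consequently ${\approx}\circ{\approx}$ satisfies (i), (ii) and (iii′), and $\approx$ is transitive.

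Next take all pairs $(\nu\tilde c(P\sigma),\nu\tilde c(Q\sigma))$ with $P\approx Q$. For (iii′), add a message on fresh names to $P$ and $Q$ and extend $\sigma$. Outputs and silent steps of $P\sigma$ are images of those of $P$, with one exception. It arises when $P\equiv(\nu b)(\bar ab\mid P_1)$ and $P_1\xrightarrow{a'b}P_2$, for free names $a,a'$ with $a\sigma=a'\sigma$. Here $(\nu b)$ is an optional restriction. In that case $Q\Rightarrow(\nu b)(\bar ab\mid Q_1)$ with $Q_1\approx P_1$, and $Q_1\mid\overline{a'}b\Rightarrow Q_2\approx P_2$. Hence $Q\sigma\Rightarrow(\nu b)(Q_2\sigma)$, as required.

Finally, closure under substitution gives $G+\alpha.P\approx G+\alpha.Q$ whenever $P\approx Q$. ∎

**Definition 3.2 (Concrete process).** A process $Q$ is *concrete* if there are no $M$ and $Q'\approx Q$ such that $Q\mid M\to^+Q'\mid M$.

For empty $M$ this excludes inert silent steps. In general it also excludes consuming messages and returning them without effect. Unlike [10], we do not need to impose the condition on derivatives.

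**Lemma 3.3.**

- (a) A process of least weight in its $\approx$-class is concrete.
- (b) Let $Q$ be concrete and $Q\approx\omega\cdot P'$, with no bound name of $\omega$ free in $Q$. Then $Q\equiv\omega\cdot Q'$ for some $Q'\approx P'$.

**Proof.** Part (a) holds because $Q\mid M\to^+Q'\mid M$ implies $w(Q')<w(Q)$. For (b), we have $Q\Rightarrow\omega\cdot Q'$ with $Q'\approx P'$. By congruence $\omega\cdot Q'\approx\omega\cdot P'\approx Q$, so the run is empty. ∎

## 4 Completeness: the calculus with guarded choice

**Definition 4.1 (Axiomatization of $\approx$).** The theory $AX$ consists of $\equiv$ and the axioms of Table 1. We write $\vdash P=Q$ for the least equivalence that contains their instances and is closed under contexts.

$$\begin{array}{ll}
\hline
\text{S1} & G+H+H=G+H\\
\text{S2} & G\mid H=\sum_i\alpha_i.(P_i\mid H)+\sum_j\beta_j.(G\mid Q_j)\\
\text{S3} & \nu\tilde c\,(M\mid G)=\sum_{i\in I}\alpha_i.\nu\tilde c\,(M\mid P_i)+\sum_{(i,l)\in J}\tau.\nu\tilde c\,(M_l\mid P_i\{b_l/x\})\\
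\text{S4} & G+\tau.P=G+\tau.P+a(x).(\bar ax\mid P)\qquad\text{if }x\notin\mathrm{fn}(P)\cup\{a\}\\
\hline
\text{W1} & \tau.P=P\\
\text{W2} & G+\alpha.Q=G+\alpha.Q+\alpha.(R\mid P\{b/x\})\qquad\text{where }Q\text{ is }R\mid\bar ab\mid(H+a(x).P)\\
\text{W3} & G=G+a(x).(\bar ax\mid G)\qquad\text{if }x\notin\mathrm{fn}(G)\cup\{a\}\\
\hline
\end{array}$$

*Table 1. Axioms for weak asynchronous bisimilarity.*

In S2 and S3 we have $G=\sum_i\alpha_i.P_i$ and $H=\sum_j\beta_j.Q_j$, and all input prefixes displayed bind a fresh name $x$. In S3, $M=\prod_l\bar a_lb_l$ with every $a_l$ in $\tilde c$, and $M_l$ is $M$ without its $l$-th message. The set $I$ consists of those $i$ for which $\alpha_i$ mentions no name of $\tilde c$, and $J=\{(i,l)\mid\alpha_i=a_l(x)\}$.

Axioms S1–S4 are adapted from the strong theory of [3]. Axioms W1 and W2 are forms of Milner's first and third $\tau$-laws [14]. Axiom W3 expresses the familiar fact that returning a message is unobservable [3, 12]. Since a summand is not a process position, W1 and W3 cannot be applied to part of a sum.

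As an illustration, let $H=a(x).P$. Then $H=H+a(y).(\bar ay\mid H)=a(y).(\bar ay\mid H)$ by W3 and W2. Also $\tau.H+b(y).(\bar by\mid H)=\tau.H=H$ by S4 and W1. These are the identities of the introduction.

**Lemma 4.2 (Soundness).** Axioms S1–S4 hold for $\sim$, and $\vdash P=Q$ implies $P\approx Q$.

**Proof.** By Lemma 3.1 it suffices to inspect the axioms. The two sides of S1, S2 and S3 have the same transitions. The extra input in S4 is answered by one silent step, and that in W3 by the empty run. The extra summand in W2 is answered by $\alpha$ followed by a communication. Axiom W1 is immediate. ∎

**Lemma 4.3.** If $P$ has no output transition, then $\vdash P=G$ for a guard $G$ with $w(G)\le w(P)$.

**Proof.** In a standard form of $P$, all messages are on restricted channels. Merge the guards by S2, and then apply S3. Neither axiom increases the weight when read from left to right. ∎

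We write $\alpha.P\sqsubseteq G$, and say that $G$ *absorbs* $\alpha.P$, if $\vdash K+G=K+G+\alpha.P$ for all guards $K$. By S1, a guard absorbs its own summands. If $\beta.Q\sqsubseteq\alpha.P\sqsubseteq G$, then $\beta.Q\sqsubseteq G$: add $\alpha.P$, add $\beta.Q$, and remove $\alpha.P$ again.

**Lemma 4.4 (Absorption).**

- (a) If $P\Rightarrow P'$, then $\alpha.P'\sqsubseteq\alpha.P$.
- (b) If $H\to^+P'$, then $\tau.P'\sqsubseteq H$.
- (c) Let $\vdash H=H+K$ and $x\notin\mathrm{fn}(H+K)\cup\{a\}$. If $H\mid\bar ax\Rightarrow P'$, then $\vdash H=H+K+a(x).P'$.

**Proof.** (a) It suffices to treat a single step. For fresh $d$ and $z$, axiom S3 gives $\vdash\nu d\,\bar dd=\mathbf 0$, and hence

$$\vdash H+\tau.S=\nu d\,(\bar dd\mid(H+d(z).S)).$$

So for either kind of silent step we have $\vdash P=\nu\tilde c\,Q$ and $P'\equiv\nu\tilde c\,Q'$, where $Q\to Q'$ is a communication of the shape in W2. Choose $\tilde c$ fresh for $K$ and $\alpha$. By W2, and S3 with empty $M$,

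$$\vdash K+\alpha.P=\nu\tilde c\,(K+\alpha.Q)=\nu\tilde c\,(K+\alpha.Q+\alpha.Q')=K+\alpha.P+\alpha.P'.$$

(b) The guard $H$ has a summand $\tau.P$ with $P\Rightarrow P'$. Apply (a).

(c) If the run is empty, then $P'\equiv\bar ax\mid H$, and W3 yields

$$\vdash H=H+K=H+K+a(x).(\bar ax\mid(H+K))=H+K+a(x).P'.$$

Otherwise its first step uses a summand of $H$. This is either $a(x).P$ with $P\Rightarrow P'$, or $\tau.P$ with $\bar ax\mid P\Rightarrow P'$. In the second case $a(x).(\bar ax\mid P)\sqsubseteq H$ by S4. In both cases (a) gives $a(x).P'\sqsubseteq H$. ∎

**Theorem 4.5 ($AX$ sound and complete for $\approx$).** For all processes $P$ and $Q$, we have $P\approx Q$ iff $\vdash P=Q$.

**Proof.** Soundness is Lemma 4.2. Let $P\approx Q$. We use induction on $m=w(P)+w(Q)$, and first draw a consequence of the induction hypothesis.

*Claim.* Let $G\approx T$ with $w(G)+w(T)\le m$. Suppose that either

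1. $H=\tau.T$, or
2. $H=T$ is a guard, and there is no step $G\to G'\approx G$.

Then $\vdash H=H+G$.

We add the summands of $G$ one at a time. Suppose $\vdash H=H+K$, where $K$ collects those added so far.

For a summand $\tau.P'$ we have $T\Rightarrow T'\approx P'$, and $\vdash P'=T'$ by induction. Moreover $H\to^+T'$. This is clear in case 1, and in case 2 an empty run would give $P'\approx G$. So $\tau.P'\sqsubseteq H$ by Lemma 4.4(b).

For a summand $a(x).P'$, with $x$ fresh, we have $T\mid\bar ax\Rightarrow T'\approx P'$. Here

$$w(P')+w(T')\le(w(G)-2)+(w(T)+1)<m,$$

so $\vdash P'=T'$. As $H\mid\bar ax\Rightarrow T'$, Lemma 4.4(c) adds the summand. This proves the claim.

Assume $w(Q)\le w(P)$. If some $Q'\approx Q$ is lighter than $Q$, the induction hypothesis gives $\vdash P=Q'=Q$. So we may assume that $Q$ has least weight in its class, and is therefore concrete. There are three cases.

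(i) *$P$ has an output.* Write $P\equiv\omega\cdot P'$ with any bound name of $\omega$ fresh. By Lemma 3.3(b), $Q\equiv\omega\cdot Q'$ with $Q'\approx P'$. By induction $\vdash P'=Q'$, and so $\vdash P=Q$.

In the other two cases $P$ has no output. Lemma 4.3 then gives $\vdash P=G$ with $w(G)\le w(P)$.

(ii) *There is a run $G\to^+P_1\approx G$.* By induction $\vdash P_1=Q$, so $\vdash G=G+\tau.Q$ by Lemma 4.4(b). Case 1 of the claim and W1 give $\vdash G+\tau.Q=\tau.Q=Q$.

(iii) *There is no such run.* Then $Q$ has no output either. Indeed, $Q\equiv\omega\cdot Q'$ would give $G\Rightarrow\omega\cdot P'\approx Q$, and this run is non-empty because a guard has no output. So $\vdash Q=H$ for a guard $H$ with $w(H)\le w(Q)$. This $H$ again has least weight, and is concrete. Case 2 of the claim now applies in both directions, and $\vdash G=G+H=H$. ∎

## 5 Completeness: the calculus with name tests

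We now allow summands $[\varphi]\alpha.P$, where $\varphi$ is a Boolean combination of equations between names. Such a summand acts as $\alpha.P$ if $\varphi$ is true, and is inactive otherwise. Conditions have no weight, and an omitted condition is true.

The proof of Lemma 3.1 still shows that $\approx$ is an equivalence preserved by parallel composition and restriction. So Lemma 3.3 remains valid. Closure under substitution is lost. We therefore axiomatize the congruence $\approx^c$, where $P\approx^cQ$ means that $P\sigma\approx Q\sigma$ for all $\sigma$.

Let $\sim_e$ be ordinary strong early bisimilarity, in which each transition is matched by one with the same label. Define $\sim_e^c$ from it in the same way. Parrow and Sangiorgi [16] give a sound and complete axiomatization of $\sim_e^c$ for the finite π-calculus with match and mismatch. Our calculus is a fragment of theirs, so we take these strong equations as given.

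**Definition 5.1 (Axiomatization of $\approx^c$).** The theory $AX^t$ consists of the equations valid for $\sim_e^c$, the axioms S4 and W1–W3, and

$$\text{W4}\qquad G=G+a(x).\big([\varphi]\tau.(\bar ax\mid G)+[\neg\varphi]\tau.P\big),$$

where $G$ is $H+a(x).P$ and $x\notin\mathrm{fn}(G)\cup\{a\}$.

The new summand in W4 is a *partially inert* input: it is inert for the names satisfying $\varphi$. Its role is comparable to that of axiom G in [10], which removes transitions that are inert with some probability.

In this section $\vdash$ refers to $AX^t$. Let $\doteq$ be the equivalence generated by provable equality and $\sim_e$. It is preserved by parallel composition, restriction and the contexts $K+\tau.[\,\cdot\,]$.

For a finite set $V$ of names and $x\notin V$, put $V_x=V\cup\{x\}$. Let $\varphi_b$ be $x=b$ for $b\in V$, and let $\varphi_x$ be $\bigwedge_{b\in V}x\ne b$. For processes $P_b$ with $\mathrm{fn}(P_b)\subseteq V\cup\{b\}$, define

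$$\langle P_b\rangle=\sum_{b\in V_x}[\varphi_b]\tau.P_b.$$

The next lemma is a case analysis in the manner of [16].

**Lemma 5.2.**

- (a) If $P\sigma\doteq Q\sigma$ for all $\sigma$, then $\vdash P=Q$.
- (b) If $\mathrm{fn}(P,Q)\subseteq V_x$ and $P\{b/x\}\doteq Q\{b/x\}$ for all $b\in V_x$, then $K+a(x).P\doteq K+a(x).Q$ for all $K$.

**Proof.** In a chain of steps witnessing $R\doteq R'$, we may assume that all free names lie in $\mathrm{fn}(R,R')$. Any others can be restricted throughout the chain.

(a) For each partition of $V=\mathrm{fn}(P,Q)$, choose a substitution $\sigma$ mapping each name to a representative of its block. Let $\psi_\sigma$ be a condition describing the partition exactly. Then

$$\vdash P=\tau.P=\textstyle\sum_\sigma[\psi_\sigma]\tau.P\sigma,$$

and likewise for $Q$. In each summand, follow the chain from $P\sigma$ to $Q\sigma$. Provable steps can be made in any context. A $\sim_e$-step preserves $\sim_e^c$ of the whole sum, because a substitution that makes $\psi_\sigma$ true is injective on $V\sigma$.

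(b) We have $K+a(x).P\doteq K+a(x).\tau.P\sim_eK+a(x).\langle P\{b/x\}\rangle$, and likewise for $Q$. Follow the chain in each branch $b$. A $\sim_e$-step there preserves $\sim_e$ of the whole guard: if receiving $d$ enables branch $b$, then $\{d/x\}$ is injective on $V\cup\{b\}$. ∎

From now on, read $\sqsubseteq$ with $\doteq$ in place of provable equality. Up to $\sim_e$, conditions that are not under a prefix can be evaluated and removed. Hence Lemma 4.3, Lemma 4.4(a) for $\alpha=\tau$, and Lemma 4.4(b) hold for $\doteq$ with the same proofs. The guards produced by Lemma 4.3 have unconditional summands. Lemma 4.4(c) is replaced by the following.

**Lemma 5.3.** Let $H\doteq H+K$ and $\mathrm{fn}(H+K+a(x).P)\subseteq V$, with $x\notin V$. Suppose that $H\mid\bar ab\Rightarrow Q_b\doteq P\{b/x\}$ for each $b\in V_x$. Then $H\doteq H+K+a(x).P$.

**Proof.** We first prove two absorption properties.

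*(1) If $\mathrm{fn}(S)\subseteq V_x$ and $S\{b/x\}\Rightarrow S_b$ for all $b\in V_x$, then $a(x).\langle S_b\rangle\sqsubseteq a(x).S$.*

Put $S'=\tau.S+\tau.\langle S_b\rangle$. By W1 and Lemma 4.4(a) for $\tau$,

$$S'\{b/x\}\doteq\tau.S\{b/x\}+\tau.S_b\doteq S\{b/x\}.$$

By Lemma 5.2(b), $a(x).S$ and $a(x).S'$ are interchangeable in any sum. The step $S'\to\langle S_b\rangle$ uses an unconditional summand. The proof of Lemma 4.4(a) therefore derives $a(x).\langle S_b\rangle\sqsubseteq a(x).S'$ from W2 and equations valid for $\sim_e^c$.

*(2) If $H\mid\bar ab\to^+S_b$ for all $b\in V_x$, then $a(x).\langle S_b\rangle\sqsubseteq H$.*

Fix $b$. The first step of its run uses an enabled summand of $H$. Using S4 if this is a $\tau$-summand, we find $a(x).S\sqsubseteq H$ with $S\{b/x\}\Rightarrow S_b$. Apply (1), with empty runs at the other indices. This gives $a(x).D^b\sqsubseteq H$ for a case distinction $D^b$ whose branch $b$ is $S_b$. Now add all the summands $a(x).D^b$. In their presence, adding $a(x).\langle S_b\rangle$ preserves $\sim_e$. Then remove them again.

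Now let $Z$ be the set of those $b$ whose given run is empty, so that $Q_b\equiv\bar ab\mid H$. If $Z=V_x$, apply W3 to $H+K$ and use Lemma 5.2(b).

Otherwise $H$ has an enabled $\tau$-summand or an enabled input on $a$. So $H\mid\bar ab$ has a step for every $b$. Put $S_b=Q_b$ for $b\notin Z$, and let $S_b$ be the result of any such step for $b\in Z$. Let $D=\langle S_b\rangle$ and $G=H+K+a(x).D$. By (2), $G\doteq H$. With $\varphi=\bigvee_{b\in Z}\varphi_b$, axiom W4 gives $G\doteq G+a(x).E$, where

$$E=[\varphi]\tau.(\bar ax\mid G)+[\neg\varphi]\tau.D.$$

For every $b\in V_x$ we have $E\{b/x\}\doteq Q_b\doteq P\{b/x\}$. By Lemma 5.2(b) and (2), we conclude $H\doteq G+a(x).P\doteq H+K+a(x).P$. ∎

**Theorem 5.4 ($AX^t$ sound and complete for $\approx^c$).** For all processes $P$ and $Q$ with name tests, we have $P\approx^cQ$ iff $\vdash P=Q$.

**Proof.** The set of axiom instances is closed under substitution, and each instance holds for $\approx$. In W4, the new input of $b$ is answered by the empty run if $\varphi\{b/x\}$ is true, and by $a(x).P$ otherwise. This proves soundness, and also ${\doteq}\subseteq{\approx}$.

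For completeness, repeat the proof of Theorem 4.5 to show that $P\approx Q$ implies $P\doteq Q$. Only the treatment of a summand $a(x).P'$ in the claim changes. Choose $V$ to contain all free names of the guards involved, and take $x\notin V$. For every $b\in V_x$ we have $T\mid\bar ab\Rightarrow Q_b\approx P'\{b/x\}$. The weight estimate is unchanged, so $Q_b\doteq P'\{b/x\}$ by induction. Lemma 5.3 then adds the summand.

Thus $P\approx^cQ$ gives $P\sigma\doteq Q\sigma$ for all $\sigma$, and Lemma 5.2(a) applies. ∎

## 6 Incompleteness: the calculus without choice

In this section processes contain neither $+$ nor name tests. Theorem 4.5 derives all valid equations between them, with choice as an auxiliary operator. We show that within the choice-free calculus no finite set of laws can take the place of W1–W3. The argument applies whether or not $\tau$-prefixes are allowed.

**Definition 6.1 (Schema).** A *schema* is an equation between two expressions built from the choice-free operators, name variables, and process variables. Name substitutions may be applied to the process variables. A schema may have side conditions of the forms $a\ne b$ and $a\notin\mathrm{fn}(\mathsf X)$.

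An *instance* replaces the variables by names and choice-free processes that meet the side conditions. Binders may capture names. A schema is *sound* if all its instances hold for $\approx$. Its *width* is the larger of the numbers of input prefixes written on its two sides.

A *listener* of $R$ is a component $u(x).S$ of a standard form of $R$. It *fires* when it consumes a message. For a listener $\ell$ on a free channel, $R[\ell{:}d]$ denotes the result of the input of $d$ by $\ell$. Without choice, a listener persists until it fires. This has the following consequence.

**Lemma 6.2 (Commutation).** Let $\ell$ be a listener of $R$ on a free channel $u$, and consider a run $R\Rightarrow R'$.

- (a) If $\ell$ does not fire, then $R[\ell{:}d]\Rightarrow R'[\ell{:}d]$ for every $d$.
- (b) If $\ell$ consumes $\bar ud$, with $d$ free, then $R[\ell{:}d]\Rightarrow R'\mid\bar ud$.

**Proof.** Replay all steps other than the firing of $\ell$. None of them uses the component $\ell$. In (b), the message that it consumed is left over. ∎

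We say that $R$ has the *barb* $\omega$ if $R\Rightarrow\omega\cdot R'$ for some $R'$. Bisimilar processes have the same barbs.

Write $\bar u$ for $\bar uu$, and $u.S$ for an input that ignores the received name. For $n\ge1$ and $j\in\{0,1\}$, put

$$\begin{gathered}
L=\prod_{j=0}^1\prod_{i=1}^n b_i(y).(\bar p_jy\mid\bar t),\qquad F_j=p_j(y).\bar xy,\qquad N=\nu z(\bar z\mid z.\bar c\mid z.r.\bar c),\\
A_0=a(x).(F_0\mid\bar r),\qquad A_1=a(x).(F_1\mid\bar t\mid N),\\
P_n=\nu p_0p_1rt\,(L\mid A_0\mid A_1),\qquad Q_n=\nu p_0p_1rt\,(L\mid t.A_0\mid A_1).
\end{gathered}$$

There are two *lanes*, $j=0$ and $j=1$. A name $y$ received on some $b_i$ can be sent to a name $x$ received on $a$, provided both arrived in the same lane. The signal $\bar c$ requires $A_1$ to have fired.

**Lemma 6.3.** $P_n\approx Q_n$.

**Proof.** Neither process has a silent step or an output. If $t$ occurs in $A$ and $R$ only in messages $\bar t$, then

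$$\nu t(\bar t\mid t.A\mid R)\approx\nu t(A\mid R),$$

since adding these pairs and their converses to $\approx$ gives a bisimulation. On the right, all messages $\bar t$ can be erased.

Every input of $Q_n$ releases $\bar t$. So it leads to a process bisimilar to the result of the same input of $P_n$.

It remains to answer an input of $d$ by $A_0$ in $P_n$. The process $Q_n$ receives $d$ with $A_1$, unblocks $A_0$, and resolves $N$ in favour of $r.\bar c$. Let $L'$ be $L$ with the messages $\bar t$ erased. Since $\nu r(\bar r\mid N)\approx\bar c\approx\nu r(\bar r\mid r.\bar c)$, the two results are bisimilar to

$$\nu p_0p_1\big(L'\mid F_0\{d/x\}\mid a(x).(F_1\mid\bar c)\big)\quad\text{and}\quad\nu p_0p_1\big(L'\mid F_1\{d/x\}\mid a(x).(F_0\mid\bar c)\big).$$

These coincide after exchanging the bound names $p_0$ and $p_1$. ∎

The last step exchanges $n$ pairs of listeners at once. We shall see that a schema of width less than $n$ cannot justify such an exchange.

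A *request* is a message on $a$ or on some $b_i$ that carries a name other than $a,c,b_1,\dots,b_n$. A *stage* is a process reached from $P_n$ by inputs of requests and silent steps. A stage has no barb on $a$ or on any $b_i$.

A *round trip* $R\rightsquigarrow R'$ is a run $R\mid M\Rightarrow R'\mid M$ in which $M$ consists of requests. Round trips compose, and a non-empty one lowers the weight. We use two further facts.

- **(R1)** If $R\approx S$ and $R\rightsquigarrow R'$, then $S\rightsquigarrow S'\approx R'$, with the same $M$. To see this, match the run and then the outputs of $M$. The same holds for $\sim$.
- **(R2)** If $D$ is a stage and $D\rightsquigarrow D'$, then $D\Rightarrow D'$. Indeed, a consumed request is never returned.

A listener $\ell$ of $R$ on $a$ is *quiet* if $R[\ell{:}x]$ has no barb $\bar c$, for fresh $x$. Call $R$ *good* if $R\rightsquigarrow R'$ for some $R'$ with a quiet listener.

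The process $P_n$ is good, as $A_0$ is quiet. The process $Q_n$ is not good. It has no silent step and never returns a request, so all its round trips are empty. Its only listener on $a$ is $A_1$, which is not quiet.

**Lemma 6.4.** Let $R\approx P_n$ and $R\rightsquigarrow R'$. Then $R'\approx P_n$. If $R$ has a quiet listener, so does $R'$.

**Proof.** The first statement follows from (R1) and (R2), since $P_n$ has no silent step.

Let $\ell$ be quiet and $x$ fresh. Then $R[\ell{:}x]$ is bisimilar to a reduct $D$ of $P_n\mid\bar ax$. As $P_n\mid\bar ax$ itself has the barb $\bar c$, the request has been consumed and $D$ is a stage. By Lemma 3.1, $R[\ell{:}d]$ is bisimilar to the stage $D\{d/x\}$ for every request $\bar ad$.

Suppose that $\ell$ fires in the run $R\mid M\Rightarrow R'\mid M$. The message it consumes gives a barb of $R\mid M\approx P_n\mid M$, so it is a request $\bar ad$. By Lemma 6.2(b), $R[\ell{:}d]\rightsquigarrow R'\mid\bar ad$. By (R1) and (R2), a stage then has a barb on $a$, which is impossible.

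So $\ell$ does not fire, and $R[\ell{:}x]\rightsquigarrow R'[\ell{:}x]$. The latter is bisimilar to a reduct of $D$, and hence has no barb $\bar c$. ∎

**Lemma 6.5.** If $U\approx P_n$ is good and $U\sim V$, then $V$ is good.

**Proof.** Let $U\rightsquigarrow U'$, with $\ell$ quiet in $U'$. By (R1), $V\rightsquigarrow V'\sim U'$. So $V'\mid\bar ax\to W\sim U'[\ell{:}x]$ for fresh $x$. If this step does not consume $\bar ax$, then $W\approx P_n\mid\bar ax$ by Lemma 6.4, and $W$ has the barb $\bar c$. This contradicts the choice of $\ell$. Hence the step fires a listener on $a$, and that listener is quiet. ∎

The main lemma makes individual listeners observable by means of extra messages. A related device is used in [5] to observe causality.

**Lemma 6.6.** Let $U\approx P_n$ be good. Let $V$ arise from $U$ by one application, in a context, of a sound schema of width $k<n$. Then $V$ is good.

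**Proof.** *Step 1: tagging.* Choose a fresh name $o$. To *tag* an input prefix is to replace $u(x).S$ by

$$\nu e\,\big(\bar oe\mid u(x).(\bar eu\mid S)\big),$$

where $e$ is fresh and $x\neq u$. We call $e$ the *badge* of the input.

Tag all input prefixes in the context and in the processes substituted for the process variables. Leave those written in the schema unchanged. Call the results $U^\circ$ and $V^\circ$. Tagging commutes with the substitutions in the schema, and adds only $o$ to the free names. So we have another instance of the schema in a context, and $U^\circ\approx V^\circ$.

The added messages are never consumed, so neither $o$ nor a badge is ever received. Hence $\nu o\,U^\circ\sim U$ and $\nu o\,V^\circ\sim V$. As $o$ is not free in these processes, we need only consider requests that do not mention it.

Every process reached from $U^\circ$ or $V^\circ$ by a round trip has the following shape. At most $k$ listeners are untagged, since runs do not duplicate prefixes. Each tagged listener has an accompanying message $\bar oe$. Every message on $o$ carries a restricted badge $e$ with exactly one other occurrence. That occurrence is in a listener $u(x).(\bar eu\mid S)$ or, if the listener has fired, in a message $\bar eu$.

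*Step 2: a concrete pair.* Consider the pairs $(U_1,V_1)$ such that

$$U^\circ\rightsquigarrow U_1,\qquad V^\circ\rightsquigarrow V_1,\qquad U_1\approx V_1,\qquad U_1\text{ has a quiet listener}.$$

Such pairs exist by Lemma 6.5 and (R1). Choose one of least total weight. By Lemma 6.4, $\nu o\,U_1\approx\nu o\,V_1\approx P_n$.

Neither $U_1$ nor $V_1$ has a non-empty round trip. Otherwise the other process would match it by (R1), and Lemma 6.4 would yield a lighter pair. In particular, neither has a silent step. We also obtain the following.

- **(C)** Let $Z\in\{U_1,V_1\}$, let $\ell$ be a listener of $Z$ on $u\in\{a,b_1,\dots,b_n\}$, and let $x$ be fresh. Then $\nu o\,Z[\ell{:}x]$ is bisimilar to a stage that is a reduct of $P_n\mid\bar ux$.

Indeed, the only reduct that is not a stage is $P_n\mid\bar ux$ itself. In that case $Z[\ell{:}x]$ would have the barb $\bar ux$, giving a non-empty round trip of $Z$. By (C), no message on $a$ or on any $b_i$ appears in a run of $Z[\ell{:}x]$.

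It suffices to find a quiet listener in $V_1$. Then $\nu o\,V^\circ$ is good, and so is $V$ by Lemma 6.5. From now on, $x$, $x'$ and $y$ are distinct fresh names.

*Step 3: a listener with the same badge on both sides.* Let $B_i$ be the stage in which $P_n$ has received $y$ on $b_i$ in lane 0. For a listener $\delta$ of $Z\in\{U_1,V_1\}$ on $b_i$, we have

$$\nu o\,Z[\delta{:}y]\Rightarrow W\approx B_i\quad\text{implies}\quad\nu o\,Z[\delta{:}y]\approx B_i.\tag{$*$}$$

This follows from (C), because the two stages that are reducts of $P_n\mid\bar b_iy$ have no silent steps.

For each $i$ there is a run $\nu o\,U_1\mid\bar b_iy\Rightarrow W\approx B_i$. It is non-empty, since $B_i$ has no barb on $b_i$. Its first step must fire a listener $\beta_i$ on $b_i$, and $\nu o\,U_1[\beta_i{:}y]\approx B_i$ by $(*)$. As $n>k$, some $\beta_i$ is tagged. Fix this $i$, write $\beta,b,B$ for $\beta_i,b_i,B_i$, and let $e$ be the badge of $\beta$.

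We have $U_1\equiv\nu e(\bar oe\mid X)$ for some $X$. Since $V_1$ has no silent step, $V_1\equiv\nu e(\bar oe\mid Y)$ with $X\approx Y$. Write $\widehat Z$ for $\nu o\,\nu e(\bar oe\mid Z)$. This operation preserves $\approx$, and does not affect runs or barbs that mention neither $o$ nor $e$. Properties (C) and $(*)$ thus apply to $\widehat X$ and $\widehat Y$.

The process $X$ has no barb $\bar eb$, so neither has $Y$. On the other hand, there is a run

$$Y\mid\bar by\Rightarrow Y'\approx X[\beta{:}y],$$

which can be continued until $\bar eb$ appears. By Step 1, $e$ is therefore the badge of a listener $\gamma$ of $Y$ on $b$, and $\gamma$ fires in the continued run. The run to $Y'$ is non-empty, as $Y'$ has no barb on $b$. Its first step consumes $\bar by$, and by (C) no message on $b$ appears later. So $\gamma$ fires in the first step. By $(*)$,

$$\widehat X[\beta{:}y]\approx B\approx\widehat Y[\gamma{:}y].$$

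*Step 4: crossed listeners.* Let $(Z,\delta)$ be $(X,\beta)$ or $(Y,\gamma)$. For a listener $\lambda$ of $Z$ on $a$, put $Z_\lambda=Z[\delta{:}y][\lambda{:}x]$.

This is a reduct of $Z[\lambda{:}x]\mid\bar by$, so by (C) it has no barb on $a$. It is also a reduct of $Z[\delta{:}y]\mid\bar ax$. Hence $\widehat{Z_\lambda}$ is bisimilar to a stage reached from $B$ by receiving $x$ and making silent steps. If $x$ arrived in lane 0, this stage has the barb $\bar xy$ and lacks $\bar c$. If $x$ arrived in lane 1, it lacks $\bar xy$. In the latter case we call $\lambda$ *crossed*.

Every listener $\lambda$ on $a$ that is not quiet is crossed. Indeed, $Z[\lambda{:}x]$ has a run producing $\bar c$, and by (C) the listener $\delta$ does not fire in it. By Lemma 6.2(a), $Z_\lambda$ has the barb $\bar c$.

Moreover, $X$ has at most one crossed listener. Suppose that $\lambda$ and $\lambda'$ are two, and put

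$$W=X[\beta{:}y][\lambda{:}x][\lambda'{:}x'].$$

As a reduct of $X_\lambda\mid\bar ax'$, the process $W$ has neither of the barbs $\bar ax$ and $\bar xy$. Symmetrically, it has neither $\bar ax'$ nor $\overline{x'}y$. But $\widehat W$ is bisimilar to a reduct of $B\mid\bar ax\mid\bar ax'$. In such a reduct, either a request is still pending or one of $x,x'$ has arrived in lane 0. So one of the four barbs is present, a contradiction.

*Step 5: the quiet listener of $Y$.* The process $\widehat X\mid\bar ax$ has the barb $\bar c$, whereas $\widehat X$ has neither this barb nor a silent step. So $X$ has a listener on $a$ that is not quiet, and this listener is crossed. By the choice of $U_1$, the process $X$ also has a quiet listener $\ell$. By Step 4, $\ell$ is not crossed. Hence

$$X[\ell{:}x]\mid\bar by\to X_\ell\Rightarrow\bar eb\mid\bar xy\mid R$$

for some $R$.

The input by $\ell$ is answered by a run $Y\mid\bar ax\Rightarrow Y''\approx X[\ell{:}x]$, which is non-empty by (C). Its first step fires a listener $\lambda$ on $a$. It follows that, for some $R'$,

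$$Y[\lambda{:}x]\mid\bar by\Rightarrow Y''\mid\bar by\Rightarrow\bar eb\mid\bar xy\mid R'.$$

Since $\bar eb$ appears, $\gamma$ fires in this run. By (C), the message it consumes is $\bar by$. Lemma 6.2(b) gives $Y_\lambda\rightsquigarrow\bar eb\mid\bar xy\mid R'$. As $\widehat{Y_\lambda}$ is bisimilar to a stage, (R1) and (R2) show that $Y_\lambda$ has the barb $\bar xy$. So $\lambda$ is not crossed, and by Step 4 it is quiet. It is then also a quiet listener of $V_1$. ∎

**Theorem 6.7 (No finite axiomatization without choice).** Let $n>k$. The valid equation $P_n=Q_n$ cannot be derived in the choice-free calculus from the sound schemata of width at most $k$ together with all equations valid for $\sim$. In particular, $\approx$ has no finite axiomatization by schemata in this calculus, even relative to $\sim$.

**Proof.** The equation is valid by Lemma 6.3. A derivation would give a chain from $P_n$ to $Q_n$ in which each step applies one axiom, in either direction, in a context. All processes in the chain are bisimilar to $P_n$. Steps using a strong equation preserve goodness by Lemmas 3.1 and 6.5. The other steps preserve it by Lemma 6.6. But $P_n$ is good and $Q_n$ is not. ∎

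## 7 Concluding remarks

On finite asynchronous processes, guarded choice determines whether weak bisimilarity is finitely axiomatizable over strong bisimilarity. With choice, W1–W3 suffice. Without it, no finite set of schemata does. Both proofs pass to representatives without inert behaviour, as in [10], with the return of a consumed message counted as inert.

Several questions remain. Theorem 5.4 uses mismatch, and the derivations of its strong equations in [16] may pass through synchronous terms. A theory for match alone would need a different case analysis. Theorem 6.7 leaves room for a choice-free theory with inference rules, or with a natural family of laws of unbounded width.

Recursion raises a new difficulty. The equation $\mathsf X=a(y).(\bar ay\mid\mathsf X)$ is solved by $\mathbf 0$ and by every $a(x).P$. An input prefix therefore does not guarantee unique solutions, and a complete theory for finite-state processes will need a notion of guardedness that accounts for inert inputs.
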